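# Reconstructing a magnetic field on a flat cylinder by least squares

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Campos's theorem that the Dirichlet-to-Neumann map of a magnetic Schrödinger operator on a domain in $\mathbb R\times\mathbb T^d$ allows one to reconstruct the magnetic field. A convexity estimate and a linear least squares problem replace the pseudodifferential conjugation, the layer potentials and the lattice-point lemmas. The vanishing moment hypothesis is not needed, and $d=2$ is allowed. We also recover the zero Fourier mode of the field, which the original argument omits.

## 1. Introduction

Let $\mathbb T^d=(\mathbb R/2\pi\mathbb Z)^d$ and $T=\mathbb R\times\mathbb T^d$. Write $x=(x_1,x')=(t,x')$, $D=-i\nabla$, and $f=\sum_{n\in\mathbb Z^d}f_n(t)e^{in\cdot x'}$. Let $M\subset T$ be a smooth compact domain, and put
$$H=(D+V)^2+W=-\Delta+2V\cdot D+q,\qquad q=D\cdot V+V\cdot V+W .$$
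The potentials may be complex and are extended by zero outside $M$. The magnetic field is $dV=\operatorname{curl}V$. If $V=0$ near $\partial M$ and $0$ is not a Dirichlet eigenvalue, the Dirichlet-to-Neumann map is $\Lambda f=\partial_\nu u$, where $u\in H^2(M)$ solves $Hu=0$ with trace $f\in H^{3/2}(\partial M)$.

**Theorem.** *Let $d\ge2$, $V\in C_c^\infty(M^\circ)$ and $W\in L^\infty(M)$, and suppose that $0$ is not a Dirichlet eigenvalue of $H$ in $M$. Then $dV$ can be reconstructed from $\Lambda$, as follows.*

*(a) The modes $(dV)_n$, $n\neq0$, are given by formulas (6), (8) and (9). If $M^\circ$ contains no whole cross-section $\{t\}\times\mathbb T^d$, then $(dV)_0$ is given by (10).*

*(b) For every $M$, the field $dV$, and in particular $(dV)_0$, is the uniform limit (14). Each term is found by solving finitely many linear least squares problems.*

### Previous results

In Euclidean domains, uniqueness is due to Sun [Su] and Nakamura–Sun–Uhlmann [NSU]. Reconstruction is due to Salo [Sa], following Nachman [N]. On cylinders whose cross-section has a boundary, uniqueness was proved under geometric hypotheses in [DKSU, KU].

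Campos [C, Theorem 1.1] states that $dV$ can be reconstructed under the additional hypotheses $d\ge3$ and $\int V\,dt=0$. His normalization differs from ours by a dilation. To my knowledge his is the only previous treatment. It develops a pseudodifferential calculus on $T$ to prove a global estimate with uniqueness at infinity. It then derives a boundary integral equation, takes a limit of a scattering transform, and inverts the result using lattice points on spheres.

That argument treats only $n\neq0$ [C, §6.3.2], and the omission matters. Let $M$ be a slab and $V=g'(t)\,dx_2$ with $0\neq g\in C_c^\infty$. The moment condition holds and $dV\ne0$. Yet all the integrals $I(m,n)$ and $J(m,n)$ from which [C] reconstructs the field are zero.

In 2026 OpenAI proved uniqueness for smooth metrics and unitary connections by continuing a mixed Green kernel [O1, O2]. Chen, Jiang, Liu and Tao treated smooth real potentials in the same way [CJLT]. These uniqueness theorems do not cover our operators, and we do not use them.

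### What is new

Sections 2 and 3 prove (a), and so replace the whole argument of [C]. Least squares selects the special solutions, so they need not be unique. The global estimate [C, Theorem 1.2] is therefore neither used nor reproved.

Sections 4 and 5 serve only to supply the missing mode. They borrow the mixed kernel idea of [O1], with two shorter arguments. The kernel is continued by commuting left inverses instead of singular value expansions. Its singularity is bounded by our convexity lemma instead of estimates on shrinking spheres. Part (b) is a convergent selection procedure rather than a closed formula, and no rate is claimed.

### Standard facts used

Consider $-\Delta+b\cdot\nabla+q$ with $b\in C^1$ and $q\in L^\infty$, in any dimension.

**(F1) Interior regularity.** Solutions in $L^2_{\rm loc}$ lie in $W^{2,p}_{\rm loc}$ for all $p<\infty$, with the usual estimates. In particular $|u(x)|^2$ is at most $C$ times the mean of $|u|^2$ over $B(x,\rho)$, for $\rho\le1$.

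**(F2) Unique continuation.** A solution on a connected open set that vanishes on a nonempty open subset is zero.

**(F3) The local Carleman estimate** [H, Chapter 28]. Let $\varphi$ be smooth and real, with $\nabla\varphi(x_0)\ne0$, and put $e=\nabla\varphi/|\nabla\varphi|$. Suppose that $\varphi''(e,e)+\varphi''(\xi,\xi)>0$ at $x_0$ for all unit $\xi\perp e$. Then on a small ball $U$ about $x_0$, for large $\tau$,
$$\tau^{3/2}\|e^{\tau\varphi}u\|+\tau^{1/2}\|e^{\tau\varphi}\nabla u\|\le C\|e^{\tau\varphi}\Delta u\|,\qquad u\in H_0^2(U).$$
Bounded lower order terms can be absorbed.

Part (a) uses only (F1). Unmarked norms are $L^2$ norms.

## 2. A convexity estimate

Fix $R$ with $M\subset\{|t|<R\}$, and put
$$\Omega=\{|t|<R+3\},\qquad E_\pm=\{R<\pm t<R+3\},\qquad E=E_+\cup E_- .$$
Call $H$ *admissible* if $V\in C^1(T)$ and $W\in L^\infty(T)$ vanish outside $M$. The transpose $H^\top=(D-V)^2+W$ is then admissible too.

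The following lemma is the classical convexity argument of Agmon and Nirenberg [AN].

**Lemma 1.** *Let $A$ be self-adjoint on a Hilbert space $X$, and let $I$ be a bounded interval. Suppose that $\mathbf u\in H^1(I;X)\cap L^2(I;\operatorname{dom}A)$ has compact support and $|\mathbf u'-A\mathbf u|\le b|\mathbf u|+f$. Then $\|e^{\tau t}\mathbf u\|\le C(b,I)\|e^{\tau t}f\|$ for all real $\tau$.*

*Proof.* Put $\Phi=\tau t+(b+1)^2t^2/2$ and $w=e^\Phi\mathbf u$. Integration by parts, after spectral truncation of $A$, gives $\operatorname{Re}\int(w',Aw)=0$. Hence
$$\|w'-(A+\Phi')w\|^2\ge-2\operatorname{Re}\int(w',\Phi'w)=(b+1)^2\|w\|^2 .$$
The left side is at most $(b\|w\|+\|e^\Phi f\|)^2$. Thus $\|w\|\le\|e^\Phi f\|$. ∎

Let $\Gamma=(1-\Delta_{x'})^{1/2}$, and let $A=\begin{pmatrix}0&\Gamma\\ \Gamma&0\end{pmatrix}$ on $L^2(\mathbb T^d;\mathbb C^2)$. For $\mathbf u=(\Gamma u,\partial_tu)$ we have $|\mathbf u|^2=\int_{\mathbb T^d}(|u|^2+|\nabla u|^2)$ and
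$$\mathbf u'-A\mathbf u=\big(0,\ (2V\cdot D+q-1)u-Hu\big).\tag{1}$$
For compactly supported $u$ we also have $\|e^{\tau t}\partial_tu\|^2=\|\partial_t(e^{\tau t}u)\|^2+\tau^2\|e^{\tau t}u\|^2$. So for admissible $H$, real $\tau$ and $u\in H_0^2(\Omega)$, Lemma 1 gives
$$(1+|\tau|)\|e^{\tau t}u\|+\|e^{\tau t}\nabla u\|\le C\|e^{\tau t}Hu\|.\tag{2}$$
Taking $\tau=0$ and using $\|\nabla^2u\|=\|\Delta u\|$, we get
$$\|u\|_{H^2}\le C\|Hu\|.\tag{3}$$
The constants are uniform when $\|V\|_{C^1}+\|W\|_\infty$ is bounded. We record two consequences.

**Inverses.** Any estimate $\|e^\Phi u\|\le C\|e^\Phi Hu\|$ on $H^2_0(U)$ gives a left inverse of $H$ of norm at most $C$ on the weighted $L^2(U)$. Indeed, invert $H$ on its range, extend by continuity, and take zero on the orthogonal complement. Transposing the left inverse of $H^\top$ for the weight $e^{-\tau t}$ gives a right inverse on $L^2(\Omega)$:
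$$H\mathcal R_\tau=I,\qquad (1+|\tau|)\|e^{\tau t}\mathcal R_\tau f\|\le C\|e^{\tau t}f\|.\tag{4}$$

**Control from outside.** If $u\in L^2(\Omega)$, $Hu=0$ and $\tau\ge1$, then
$$\|e^{\tau t}u\|_{L^2(\Omega)}\le C\|e^{\tau t}u\|_{L^2(E)}.\tag{5}$$
To see this, apply (2) to $\chi(t)u$, where the cutoff $\chi$ equals $1$ near $[-R,R]$. We have $H(\chi u)=-2\chi'\partial_tu-\chi''u$, and $u$ is harmonic in $E$. Now use Caccioppoli's inequality $\|\eta\nabla u\|\le2\|u\nabla\eta\|$ with $\eta=e^{\tau t}\chi'$.

## 3. Proof of (a)

### The least squares problem

Let
$$\mathcal D=\{u|_E:\ u\in L^2(\Omega),\ Hu=0\}.$$
By (5), this is a closed subspace of $L^2(E)$. It is known from $\Lambda$. Indeed, by gluing across $\partial M$, it consists of the restrictions of those harmonic $u\in L^2(\Omega\setminus M)$ that are $H^2$ up to $\partial M$ and satisfy $\partial_\nu u=\Lambda u$ there.

For $m\in\mathbb Z^d\setminus\{0\}$ put
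$$\tau=|m|,\qquad\omega=m/|m|,\qquad\zeta=(i,\omega),\qquad h_m=e^{-\tau t+im\cdot x'}.$$
Let $Q$ be the orthogonal projection in $L^2(E)$ that keeps the modes with $\omega\cdot n\ge0$ on $E_-$ and those with $\omega\cdot n<0$ on $E_+$. Let $a_m$ minimize
$$\|Q(a-1)\|_{L^2(E)}^2+\tau^{-2}\|a\|_{L^2(E)}^2\qquad\text{over }a\in h_m^{-1}\mathcal D .$$
If $\Pi_m$ is the orthogonal projection onto $h_m^{-1}\mathcal D$, then
$$a_m=(\Pi_mQ\Pi_m+\tau^{-2})^{-1}\Pi_mQ1 .\tag{6}$$

### Its limit

Since $\zeta\cdot\zeta=0$, we have
$$h_m^{-1}H(h_ma)=2\tau\,\zeta\cdot(D+V)a+Ha .\tag{7}$$
On the $n$th mode, $\zeta\cdot D$ acts as $\partial_t+\omega\cdot n$. We can therefore solve $\zeta\cdot(Dv+V)=0$ by setting
$$v_n(t)=-\int_{\mp\infty}^te^{(\omega\cdot n)(s-t)}\,\zeta\cdot V_n(s)\,ds,$$
with lower limit $-\infty$ if $\omega\cdot n\ge0$ and $+\infty$ otherwise. The exponential is at most $1$, so $v$ is smooth.

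By construction $Qv=0$. The sets $\{\omega\cdot n\ge0\}$ and $\{\omega\cdot n<0\}$ are each closed under addition, so multiplication by $v$ preserves $\ker Q$. Hence $Q(e^v-1)=0$, and multiplication by $e^{-v}$ preserves $\ker Q$.

**Lemma 2.** *As $m\to\infty$ with $\omega$ fixed, $a_m\to e^v$ weakly in $L^2(E)$.*

*Proof.* Put $r=-h_m^{-1}\mathcal R_\tau(h_mHe^v)$. By (7) and (4), $h_m(e^v+r)$ solves $Hu=0$ and $\|r\|=O(\tau^{-1})$. Thus $e^v+r$ is a competitor of cost $O(\tau^{-2})$. It follows that $a_m$ is bounded in $L^2(E)$ and that $Q(a_m-1)\to0$.

Extend $h_ma_m$ to a solution in $\Omega$. By (5), $a_m$ is bounded in $L^2(\Omega)$. Let $a$ be any weak limit point. Then $Q(a-1)=0$, and dividing (7) by $\tau$ gives $\zeta\cdot(D+V)a=0$ in distributions.

Hence $b=e^{-v}(a-e^v)$ satisfies $\zeta\cdot Db=0$ and $Qb=0$. Each $b_n$ is a multiple of $e^{-(\omega\cdot n)t}$ and vanishes on $E_-$ or on $E_+$. So $b=0$. ∎

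### Reading off the field

Put $\widehat V_n(\mu)=\int e^{\mu t}V_n(t)\,dt$, an entire function of $\mu$. As in [C], we take a logarithm outside $M$. A continuous logarithm of $\lim a_m$ on $E_+$ differs from $v$ by a constant. So for $\omega\cdot n>0$ and $R<t<R+3$,
$$J(\omega,n):=\zeta\cdot\widehat V_n(\omega\cdot n)=-e^{(\omega\cdot n)t}\big(\log\lim a_m\big)_n(t).\tag{8}$$
Lattice directions are dense and $J$ is continuous in $\omega$. Thus we know $J(\omega,n)$ for every unit vector $\omega$ with $\omega\cdot n>0$.

Fix $n\neq0$ and write $V_n=(F,Z)$, with $F$ scalar and $Z$ valued in $\mathbb C^d$. Subtracting $\nabla(p(t)e^{in\cdot x'})$ from $V$, with $p\in C_c^\infty(\mathbb R)$, changes neither $dV$ nor $J$. Choosing $p=n\cdot Z/(i|n|^2)$, we may assume that $n\cdot Z=0$.

For a unit vector $\eta\perp n$ and $0<\theta<\pi/2$, put $\omega_\pm=\cos\theta\,n/|n|\pm\sin\theta\,\eta$ and $\mu=|n|\cos\theta$. Then
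$$\widehat F(\mu)=\frac{J(\omega_+,n)+J(\omega_-,n)}{2i},\qquad \eta\cdot\widehat Z(\mu)=\frac{J(\omega_+,n)-J(\omega_-,n)}{2\sin\theta}.\tag{9}$$
This gives the entire functions $\widehat F$ and $\widehat Z$ on $(0,|n|)$. Their Taylor series give them on the imaginary axis. Fourier inversion then gives $F$ and $Z$, and hence $(dV)_n$.

Finally, at any point $(t,x')\notin M^\circ$ the field vanishes, so
$$(dV)_0(t)=-\sum_{n\ne0}(dV)_n(t)e^{in\cdot x'}.\tag{10}$$
This proves (a). ∎

## 4. Uniqueness, including the zero mode

**Proposition 3.** *Let $H$ and $\tilde H$ be admissible. Suppose that for every $u\in H^2(M)$ with $Hu=0$ there is $\tilde u\in u+H_0^2(M)$ with $\tilde H\tilde u=0$. Then $dV=d\tilde V$.*

We work with functions of $(y,z)\in\Omega^2$. Let $P_1$ be $\tilde H$ acting in $y$, and let $P_2$ be $H^\top$ acting in $z$. A *bisolution* is a function $K\in L^2_{\rm loc}$ with $P_1K=P_2K=0$.

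Facts (F1) and (F2) apply to $P_1+P_2$, so bisolutions are continuous and have unique continuation. Applying (F1) in each variable in turn gives $\partial_y^\gamma\partial_z^{\gamma'}K\in L^2_{\rm loc}$ for $|\gamma|,|\gamma'|\le2$.

### An extension lemma

The next proof is modelled on Ehrenpreis's proof of Hartogs' theorem [E].

**Lemma 4.** *Let $U=U_1\times U_2\subset\Omega^2$ be open. Let $\varphi_j$ be bounded continuous real functions on $U_j$ such that, for all large $\tau$,*
$$\|e^{\tau\varphi_j}u\|\le C\|e^{\tau\varphi_j}P_ju\|,\qquad u\in H_0^2(U_j).$$
*Put $\Psi=\varphi_1(y)+\varphi_2(z)$. Let $S$ be closed in $U$ and let $K$ be a bisolution on $U\setminus S$. Suppose that $\alpha<\beta$, that $S\cap\{\Psi\ge\alpha\}$ is compact, and that $\Psi<\beta$ on $S$. Then some bisolution on $\{\Psi>\alpha\}$ equals $K$ on $\{\Psi>\beta\}$.*

*Proof.* Choose $\chi\in C_c^\infty(U)$ equal to $1$ on an open set $O\supset S\cap\{\Psi\ge\alpha\}$. Then
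$$N=(O\cup\{\Psi<\alpha\})\cap\{\Psi<\beta\}$$
is an open neighbourhood of $S$. Choose $\theta\in C^\infty(U)$ equal to $0$ near $S$ and to $1$ near $U\setminus N$. Put
$$f_j=\chi P_j(\theta K),\qquad g=P_2f_1-P_1f_2 .$$
These are compactly supported $L^2$ functions, with $f_1$ of class $H^2$ in $z$ and $f_2$ of class $H^2$ in $y$. On $\{\Psi>\beta\}$ we have $f_j=0$. On $\{\Psi>\alpha\}$ we have $f_j=P_j(\theta K)$, and so $g=0$ there.

Let $L_j^\tau$ be the left inverses of $P_j$ given by the assumed estimates. They act in different variables, so they commute, and
$$L_1^\tau f_1-L_2^\sigma f_2=L_1^\tau L_2^\sigma g,\qquad P_2L_1^\tau f_1=f_2+L_1^\tau g,\qquad P_1L_2^\tau f_2=f_1-L_2^\tau g .$$
For $|\sigma-\tau|\le1$, each term containing $g$ has norm $O(e^{\tau\alpha})$ after multiplication by $e^{\tau\Psi}$. It is therefore $O(e^{-\tau\delta})$ in $L^2(\{\Psi>\alpha+\delta\})$, for every $\delta>0$.

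These errors are summable over integers $\tau$. By the first identity, the sequence $L_1^\tau f_1,\,L_2^\tau f_2,\,L_1^{\tau+1}f_1,\dots$ converges in $L^2_{\rm loc}(\{\Psi>\alpha\})$ to some $u$. By the other two, $P_ju=f_j$ there. Since $\|e^{\tau\Psi}L_1^\tau f_1\|\le Ce^{\tau\beta}$, we have $u=0$ on $\{\Psi>\beta\}$. The required bisolution is $\theta K-u$. ∎

### Proof of Proposition 3

We construct a bisolution off the diagonal and show that its singularity is a point source. The strength of that source will be the gauge transformation.

**Step 1: a bisolution for $y_1\ne z_1$.** By (3), $H$ has a bounded left inverse $L:L^2(\Omega)\to H_0^2(\Omega)$. Then $\mathcal G=L+\mathcal R_0(I-HL)$ satisfies $H\mathcal G=I$ on $L^2$ and $\mathcal GH=I$ on $H_0^2$ (compare [NS]).

By (F1), $\mathcal G$ maps $L^2$ of a ball boundedly into $L^\infty$ of any separated ball. So off the diagonal its kernel $G(y,z)$ lies in $L^2_{\rm loc}$, and there $H_yG=H_z^\top G=0$. On $E\times E$, it differs by a harmonic, hence smooth, function from the free kernel
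$$G_0=(2\pi)^{-d}\Big(-\frac{|y_1-z_1|}2+\sum_{k\neq0}\frac{e^{-|k||y_1-z_1|+ik\cdot(y'-z')}}{2|k|}\Big).$$

For $y\in E$ put $K=G$. For $z\in E$, define $K(\cdot,z)$ by replacing $u=G(\cdot,z)|_M$ with $\tilde u$ inside $M$. By (3), the map $u\mapsto\tilde u$ is well defined, linear and bounded, so $K$ remains harmonic in $z\in E$. The two definitions agree on $E\times E$. They give a bisolution outside
$$S_0=\{|y_1|\le R,\ |z_1|\le R\}\cup\{y=z\}.$$

By (2), Lemma 4 applies on $\Omega^2$ with $\Psi=\pm(y_1-z_1)$, $0<\alpha<1$ and $\beta=2R+1$. The sets $\{\Psi>\alpha\}$ and $\{\Psi>\alpha\}\setminus S_0$ are connected. By (F2), the resulting bisolutions agree with $K$ and with each other. Letting $\alpha\downarrow0$ extends $K$ to all of $\{y_1\neq z_1\}$.

**Step 2: extension to $y\neq z$.** Let $S\subset\{y_1=z_1\}$ be the closed set of points near which $K$ is not almost everywhere equal to a bisolution. Off the diagonal, $|y_1|\le R$ on $S$.

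Suppose that $S$ contains a point with $y'=a\neq b=z'$. Take small disjoint closed balls of radius $\rho$ about $a$ and $b$ in $\mathbb T^d$, and take $\kappa>2R/\rho^2$. Put
$$\psi_1(y)=\tfrac12y_1+\kappa|y'-a|^2,\qquad\psi_2(z)=\tfrac12z_1+\kappa|z'-b|^2 .$$
Minimize $\psi_1+\psi_2$ over the compact part of $S$ lying above these balls. The minimum is at most $R$. By the choice of $\kappa$, it is attained at a point $p=(\bar y,\bar z)$ above the interiors of the balls.

Put $\ell_1(y)=\psi_1(y)-\psi_1(\bar y)+|y-\bar y|^2$, and define $\ell_2(z)$ likewise. Then $\ell_1+\ell_2>0$ on $S\setminus\{p\}$ near $p$. Take the weights
$$\varphi_1=y_1-\varepsilon e^{-\lambda y_1}\ell_1,\qquad\varphi_2=-z_1-\varepsilon e^{-\lambda z_1}\ell_2,\qquad\lambda=2\kappa+5 .$$
For every unit $\xi\perp e_1$, we have at $\bar y$
$$(\partial_1^2+\partial_\xi^2)(-e^{-\lambda y_1}\ell_1)=e^{-\lambda\bar y_1}(\lambda-2\kappa-4)>0,$$
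and similarly at $\bar z$. Since $\nabla\varphi_j\to\pm e_1$ as $\varepsilon\to0$, fact (F3) applies to both weights for a small fixed $\varepsilon>0$.

On $S$ we have $\Psi=-\varepsilon e^{-\lambda y_1}(\ell_1+\ell_2)$, which has a strict local maximum $0$ at $p$. So Lemma 4 applies on a product of small balls about $\bar y$ and $\bar z$, for some $\alpha<0$ and every $\beta>0$.

Choose a ball $O\subset\{\Psi>\alpha\}$ about $p$, and choose $\beta$ so small that $\{\Psi>\beta\}$ meets $O$. Lowering $\bar y_1$ and $\bar z_1$ by the same small amount gives a point outside $S$, by minimality. So the two halves of $O$ are joined in $O\setminus S$, which is therefore connected. By (F2), the bisolution from Lemma 4 equals $K$ on $O\setminus S$. This contradicts $p\in S$. Hence $K$ is a bisolution on $\{y\neq z\}$.

**Step 3: growth at the diagonal.** Let $\Omega'=\{|t|<R+1\}$. For $w=(r,w')\in\mathbb R^{d+1}$ with $0<|w|\le\frac12$, put
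$$\mu(w)=\int_{\Omega'}|K(z+w,z)|^2\,dz .$$
We claim that
$$\mu(w)\le C|w|^{1-2d}.\tag{11}$$

Put $\mathcal Uu=(u,\Gamma^{-1}\partial_tu)$. Multiplication by a $C^1$ function is bounded on $H^{-1}(\mathbb T^d)$. So applying $\Gamma^{-1}$ to (1) gives $|(\partial_t-A)\mathcal Uu|\le C|\mathcal Uu|$ on cross-sections, for solutions of an admissible equation. Apply this in each variable to
$$\mathbf K_r(s)=(\mathcal U_y\mathcal U_zK)\big|_{y_1=s+r,\ z_1=s}\in L^2(\mathbb T^{2d};\mathbb C^4).$$
Since $\mathcal U_y\mathcal U_zK\in H^1_{\rm loc}(\{y_1\neq z_1\})$, we obtain for almost every $|r|\le\frac12$
$$|\mathbf K_r'-(A_y+A_z)\mathbf K_r|\le C|\mathbf K_r|,$$
with $C$ independent of $r$. Here $A_y+A_z$ is a Hermitian Fourier multiplier, hence self-adjoint.

For $R+1\le|s|\le R+2$, the kernel $K$ is $G_0$ plus a smooth function. There,
$$|\mathbf K_r(s)|^2\le C+C\sum_{k\neq0}|k|^{-2}e^{-2|k||r|}\le C|r|^{1-d}.$$
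Apply Lemma 1 with $\tau=0$ to $\chi(s)\mathbf K_r$, where $\chi=1$ for $|s|\le R+1$ and $\chi=0$ for $|s|\ge R+2$. It yields
$$\int\mu(r,w')\,dw'\le C|r|^{1-d}.\tag{12}$$

A standard absorption argument turns (12) into (11). By Step 2, the quantity
$$N_\varepsilon=\sup_{\varepsilon<|w|\le1/2}(|w|-\varepsilon)^{2d-1}\mu(w)$$
is finite. Let $\varepsilon<|w|\le\frac14$ and $\rho=(|w|-\varepsilon)/2$. By (F1), $\mu(w)$ is at most $C$ times the mean of $\mu$ over $B(w,\rho)$. On that ball $\mu\le N_\varepsilon\rho^{1-2d}$. Use this bound on the part where $|r|<\eta\rho$, which has relative volume at most $C\eta$, and use (12) on the rest. This gives
$$\mu(w)\le C(\eta N_\varepsilon+\eta^{1-d})\rho^{1-2d}.$$
As $\mu$ is bounded for $\frac14\le|w|\le\frac12$, we get $N_\varepsilon\le C\eta N_\varepsilon+C\eta^{1-d}$ for $0<\eta<1$. Fix $\eta$ small and let $\varepsilon\downarrow0$. This proves (11).

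**Step 4: the gauge.** By (11) and Cauchy–Schwarz, $K$ is integrable on $\Omega'\times\Omega'$, and
$$\iint_{|y-z|<\rho}|K|\le C\rho^{3/2}.$$
The distributions $P_jK$ are supported on the diagonal. They annihilate every test function that vanishes on the diagonal. Indeed, cutting such a function off to $|y-z|<\rho$ leaves the pairing unchanged and makes its $C^2$ norm $O(\rho^{-1})$. The pairing is therefore $O(\rho^{1/2})$.

Thus $P_1K=c(z)\delta(y-z)$ and $P_2K=\tilde c(y)\delta(y-z)$ for some distributions $c$ and $\tilde c$. Explicitly, for $\phi,\psi\in C_c^\infty(\Omega')$,
$$c\phi=\int K(y,\cdot)\,\tilde H^\top\phi(y)\,dy,\qquad\tilde c\psi=\int K(\cdot,z)\,H\psi(z)\,dz .$$
So $c,\tilde c\in L^1_{\rm loc}$, and $c=1$ on $E\cap\Omega'$. Fubini's theorem gives
$$\int c\,\phi\,H\psi=\int\tilde c\,\psi\,\tilde H^\top\phi .$$

In a chart, replace $\phi$ by $e^{-i\xi\cdot x}\phi$ and take $\psi=e^{i\xi\cdot x}$ near its support. The terms quadratic in $\xi$ give $c=\tilde c$. The linear terms then give $Dc=(V-\tilde V)c$.

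Let $g\in C^1$ be the primitive in $t$ of the first component of $V-\tilde V$ that vanishes on $E_-$. Then $\partial_t(e^{-ig}c)=0$, so $c=e^{ig}$. Hence $V-\tilde V=\nabla g$, and $dV=d\tilde V$. ∎

## 5. Proof of (b)

We use the classical quasi-solution method of Ivanov and Tikhonov [TA]. For a positive integer $B$, let $\mathcal K_B$ be the set of admissible operators with $\|V\|_{C^2}+\|W\|_\infty\le B$. Independently of the data, fix

- a sequence $H^j$ in $\mathcal K_B$, with potentials $(V^j,W^j)$, that is dense for the norm $\|V\|_{C^1}+\|W\|_{L^2}$;
- a dense sequence $f_k$ in $H^{3/2}(\partial M)$.

From $\Lambda$, compute the residuals
$$r_{jk}=\min\big\{\|H^ju\|_{L^2(M)}:\ u\in H^2(M),\ u|_{\partial M}=f_k,\ \partial_\nu u=\Lambda f_k\big\}.\tag{13}$$
By (3), each of these linear least squares problems has a unique minimizer. Let $j(N)$ be the first $j\le N$ that minimizes $\sum_{k\le N}2^{-k}\min(1,r_{jk})$. We claim that
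$$dV=\lim_{B\to\infty}\ \lim_{N\to\infty}dV^{j(N)}\qquad\text{uniformly on }M.\tag{14}$$
More precisely, the inner limit exists and equals $dV$ as soon as $H\in\mathcal K_B$.

Fix such a $B$, and let $u_k$ solve $Hu_k=0$ with trace $f_k$. The competitors in (13) form the set $u_k+H_0^2(M)$, so $r_{jk}\le\|(H^j-H)u_k\|$. Density and dominated convergence give
$$\inf_j\sum_k2^{-k}\min(1,r_{jk})=0 .$$
Hence $r_{j(N),k}\to0$ for each $k$.

Every subsequence of $j(N)$ has a further subsequence along which $V^{j(N)}\to\tilde V$ in $C^1$ and $W^{j(N)}\to\tilde W$ weak-$*$ in $L^\infty$. The limit $\tilde H$ is admissible. For fixed $k$, the minimizers in (13) are bounded in $H^2(M)$ by (3). A subsequence of them converges weakly in $H^2$ and strongly in $H^1$. Its limit $\tilde u_k\in u_k+H_0^2(M)$ satisfies $\tilde H\tilde u_k=0$.

Thus $\tilde Hu_k\in\tilde H(H_0^2(M))$ for every $k$. This space is closed by (3), and the $u_k$ are dense among the $H^2(M)$ solutions of $Hu=0$. So the hypothesis of Proposition 3 holds, and $d\tilde V=dV$. Since the subsequence was arbitrary, (14) follows. This completes the proof of the theorem. ∎
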